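\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newreptheorem{cor}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\def\e{{\epsilon}}

\begin{document}

\title{Subgroup actions on indecomposable $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

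\begin{abstract}
Let an arbitrary group act stably and indecomposably on an $\R$-tree which is not a line. We show that a subgroup generated by $r$ elements either acts simplicially or has index at most $6r-8$ modulo the kernel, and that this bound is attained. This extends finiteness theorems of Reynolds for free groups and of Wang for band complexes. The proof rests on a bound, valid for all actions with trivial arc stabilizers, on the number of translates of a minimal subtree through a given arc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A minimal filling lamination on a surface is not carried by any finitely generated subgroup of infinite index. This follows from Scott's theorem that surface groups are subgroup separable \cite{Sc}. In terms of the dual $\R$-tree, it says that such subgroups act simplicially. We are interested in how far this phenomenon extends.

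The natural setting is due to Guirardel \cite{Gu}. Two subsets of an $\R$-tree \textit{overlap} if they share a non-degenerate arc. An action of $G$ on a non-degenerate $\R$-tree $T$ is \textit{indecomposable} if, for any two arcs $I$ and $J$, the arc $I$ is covered by a finite chain $g_1J,\dots,g_mJ$ in which consecutive terms overlap. An arc $J$ is \textit{stable} if every element fixing a subarc of $J$ pointwise fixes $J$ pointwise. A finitely generated subgroup $H$ with no fixed point has a unique minimal subtree $T_H$. We say that $H$ \textit{acts simplicially} if it fixes a point or preserves a simplicial structure on $T_H$.

Two extensions of the surface case are closest to this paper. Reynolds \cite[Theorem 4.4]{Re} proved that, for a very small indecomposable action of a free group $F_n$, a finitely generated subgroup has dense orbits on its minimal subtree only if it has finite index. His proof uses Marshall Hall's theorem. The case of stable trees of fully irreducible automorphisms goes back to Bestvina, Feighn and Handel \cite{BFH}. Wang \cite[Theorem 5.10]{Wa} built a relative Rips machine, and showed that it turns a minimal component of a band complex mapping to a surface or thin component into a finite cover, once the annular bands are discarded. This gives a finite index statement for finitely presented groups $H<G$, when arc stabilizers are trivial and both actions are resolved by a single surface or thin component \cite[Corollary 5.12]{Wa}. A statement of the same kind for components of geometric actions appears in Fioravanti's work on special groups \cite{Fi1}.

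\vspace{1pc}

We extend this finiteness from free groups and band complexes to arbitrary groups and trees, and we determine the index. The group $G$ need not be finitely generated, the subgroup need not be finitely presented, and neither action need be geometric.

\begin{reptheorem}{t:main}
Let a group $G$ act indecomposably, with kernel $N$, on an $\R$-tree $T$ which is not a line and which contains a stable arc. Let $H\le G$ be generated by $r$ elements. If $H$ does not act simplicially, then
$$[G:HN]\le\begin{cases}6r-8&\text{if $r$ is even,}\\ 6r-10&\text{if $r$ is odd,}\\ r-1&\text{if $G/N$ is torsion-free.}\end{cases}$$
\end{reptheorem}

The first two bounds are attained for $r=3$ and for every $r\ge5$, and the third for every $r\geq 2$ (Proposition~\ref{p:sharp}). The index may be infinite if $T$ is a line, if $H$ is not finitely generated, or if there is no stable arc (Example~\ref{e:hyp}).

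Theorem~\ref{t:main} is deduced from a result which does not assume indecomposability. A line in $T$ is \textit{toral} if it is the axis of elements of $G$ with arbitrarily small positive translation length. An arc is \textit{aperiodic} if it overlaps no toral line. An arc of $T_H$ is \textit{diffuse} if branch points of $T_H$ are dense in it.

\begin{reptheorem}{t:width}
Let a group $G$ act on an $\R$-tree $T$ with trivial arc stabilizers. Let $H\le G$ be generated by $r$ elements and have no fixed point, and let $I\subset T$ be an aperiodic arc. Then $g^{-1}I$ is a diffuse arc of $T_H$ for at most $6r-6$ cosets $gH$. In particular, if $H$ has dense orbits on $T_H$, then $I\subset gT_H$ for at most $6r-6$ cosets.
\end{reptheorem}

For $r\geq5$ this constant is within $4$ of the best possible one, by the same examples. We do not determine it exactly.

Because $G$ is arbitrary, Theorem~\ref{t:main} applies to groups about which nothing is known in advance. For instance, we obtain:

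\begin{repcor}{c:comm}
Let an $r$-generated group $H$ act indecomposably and with trivial arc stabilizers on an $\R$-tree $T$ which is not a line. Then $H$ has index at most $6r-8$ in its commensurator in $\mathrm{Isom}(T)$. If $H$ is free, the index is at most $2r-2$.
\end{repcor}

The proof of finiteness uses neither separability nor the relative Rips machine. If $I$ lies in many translates of $T_H$, then it is tiled in many ways by translates of a few short arcs, and comparing the tilings forces $I$ to be periodic. This idea comes from combinatorics on words, where the critical factorization theorem bounds the number of disjoint interpretations of a word \cite[Chapter 8]{Lo}. Espinoza \cite{Es} used that theorem to bound the fibers of factor maps between subshifts of finite rank. Lemma~\ref{l:critical} is our substitute for it in $\R$-trees. The count of tiles is modelled on the index inequality of Gaboriau and Levitt \cite{GL}.

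\vspace{1pc}
Here is the plan. Section~\ref{s:back} states the results that we quote. Section~\ref{s:over} sets up the counting of cosets and studies aperiodic arcs. The count is carried out in Section~\ref{s:count}, and Theorems~\ref{t:width} and~\ref{t:main} are proved in Section~\ref{s:out}. Section~\ref{s:app} contains applications, and Appendix~\ref{s:ex} contains the examples.

\section{Background}\label{s:back}

All actions are isometric. Arcs are compact and non-degenerate, and $|I|$ is the length of $I$. A \textit{tripod} is a union of three arcs, its \textit{legs}, which pairwise meet only at a common endpoint. A hyperbolic element $g$ has axis $A(g)$ and translation length $\ell(g)$. We say that $g$ \textit{shifts} an arc $[a,b]$ by $p$, where $0<p<b-a$, if $gt=t+p$ for all $t\in[a,b-p]$. Then $g$ is hyperbolic, $\ell(g)=p$ and $[a,b]\subset A(g)$.

In an indecomposable action every orbit is dense in every arc, and the action is minimal. A minimal action with trivial arc stabilizers on a tree which is neither a point nor a line fixes no end, since otherwise the group would be abelian. For such an action every arc lies in an axis \cite[Lemma 4.3]{Pa}.

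\begin{notation}\label{n:F}
Let $H$ be a group generated by $r$ elements, acting minimally on a non-degenerate tree $T_H$. Let $F$ be the free group on a set $S$ of $r$ letters, and let $w\mapsto\bar w$ be an epimorphism $F\to H$. The letter $D$ always denotes a non-degenerate finite subtree of $T_H$ which meets $\bar sD$ for each $s\in S$.
\end{notation}

The partial isometries of $D$ given by $S$ define a band complex. The next proposition describes its dual tree.

\begin{prop}\label{p:res}
There are an $\R$-tree $R_D\supset D$ with an action of $F$, and an equivariant map $f:R_D\to T_H$ which is the identity on $D$, such that the following hold.
\begin{enumerate}
\item Every arc of $R_D$ is covered by finitely many translates of $D$.
\item For $x\in D$ and a reduced word $w$, the point $wx\in R_D$ lies in $D$ if and only if $\bar vx\in D$ for every terminal subword $v$ of $w$.
\item There is an $F$-invariant family of closed subtrees of $R_D$, called \textbf{pieces}, such that distinct pieces do not overlap and every arc is covered by finitely many pieces. A piece is either an \textbf{edge}, that is, an arc with no branch point in its interior which is not inverted by $F$, or a \textbf{minimal piece} $Z$, whose stabilizer $F_Z$ is finitely generated and acts indecomposably on $Z$.
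\item Call a point a \textbf{vertex} if it is an endpoint of an edge or lies in two pieces. The incidence graph of vertices and pieces is a tree with finite quotient by $F$.
\item If $D\subset D'$, then the image in $T_H$ of a minimal piece of $R_D$ is contained in the image of a minimal piece of $R_{D'}$.
\end{enumerate}
\end{prop}

Items (1) and (2) are in \cite[Section I]{GL}. Items (3) and (4) are Imanishi's theorem \cite[Theorem 3.1]{GLP} in the form of \cite[Proposition 1.25]{Gu}; for the finite generation of $F_Z$ see also \cite[Section 3]{Fi2}. Item (5) holds because the natural morphism $R_D\to R_{D'}$ maps $Z$ onto an indecomposable subtree, which lies in a single piece \cite[Lemmas 1.18 and 1.19]{Gu}.

\vspace{1pc}
The following is the structure theorem of Rips, Sela and Guirardel \cite[Theorem 5.1]{Gu}, in the case of an indecomposable action.

\begin{thm}\label{t:structure}
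Let a finitely generated group $L$ act indecomposably and with trivial arc stabilizers on a tree $U$ which is not a line. Let $P_1,\dots,P_k$ be subgroups, each fixing a point. Then one of the following holds.
\begin{enumerate}[(a)]
\item $L$ acts minimally and without inversion on a non-degenerate simplicial tree, with trivial edge stabilizers, so that each $P_i$ fixes a vertex.
\item $L$ is the fundamental group of a compact hyperbolic $2$-orbifold, and $U$ is dual to an arational measured foliation. In particular, point stabilizers are virtually cyclic, and they are finite if the orbifold is closed.
\end{enumerate}
\end{thm}

For a countable group $L$, put $\beta(L)=b_1^{(2)}(L)-1/|L|$, where $b_1^{(2)}$ is the first $\ell^2$-Betti number and $1/\infty=0$. We use the following standard properties, see \cite{CG,Lu,CHK}.

\begin{prop}\label{p:l2}\leavevmode
\begin{enumerate}
\item $\beta(L)=-1/|L|$ if $L$ is finite, and $\beta(L)\ge0$ otherwise.
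\item $\beta(L)\le r-1$ if $L$ is generated by $r$ elements.
\item $\beta(L')=[L:L']\,\beta(L)$ if $L'$ has finite index in $L$.
\item $\beta(\pi_1(O))=-\chi(O)$ for a compact hyperbolic $2$-orbifold $O$.
\item If $L$ is the fundamental group of a finite graph of groups with virtually cyclic (possibly finite) edge groups, then $\beta(L)=\sum_v\beta(L_v)+\sum_e1/|L_e|$.
\end{enumerate}
\end{prop}

\section{Overview of the counting argument}\label{s:over}

Let $G$ act on an $\R$-tree $T$. For an arc $J$, let $G[J]$ be the subgroup generated by the elements $g$ such that $gJ$ overlaps $J$. The first lemma shows that this subgroup is large when the action is indecomposable. The second shows how to make it preserve a finite set of cosets.

\begin{lemma}\label{l:gen}
Let $K\le G$ act indecomposably on a subtree $U$, and let $J\subset U$ be an arc. Then $G[J]$ contains every $g\in G$ such that $gU$ overlaps $U$. In particular $K\le G[J]$.
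\end{lemma}

\begin{proof}
Let $k\in K$. Choose an arc of $U$ overlapping both $J$ and $kJ$, and cover it by a chain $k_1J,\dots,k_mJ$. The $k_i$ lie in a single left coset of $G[J]$, and this coset contains both $1$ and $k$. So $K\le G[J]$. If $gU$ overlaps $U$, then $gkJ$ overlaps $k'J$ for some $k,k'\in K$, and so $g\in G[J]$.
\end{proof}

\begin{definition}
Let $H\le G$, and let $\cA$ be an $H$-invariant family of arcs which is closed under taking subarcs. For an arc $J\subset T$, put
$$C_{\cA}(J)=\{gH\in G/H\mid g^{-1}J\in\cA\}.$$
Thus $C_\cA(gJ)=gC_\cA(J)$, and $C_\cA(J')\supset C_\cA(J)$ when $J'\subset J$.
\end{definition}

\begin{lemma}\label{l:max}
If $|C_\cA|$ is bounded on the subarcs of an arc $I$, then $I$ has a subarc $J$ such that $G[J]$ preserves the finite set $C_\cA(J)$.
\end{lemma}

\begin{proof}
Choose $J\subset I$ with $|C_\cA(J)|$ maximal. Then $C_\cA$ is constant on the subarcs of $J$. If $J'=J\cap gJ$ is an arc, then $gC_\cA(J)=gC_\cA(g^{-1}J')=C_\cA(J')=C_\cA(J)$.
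\end{proof}

A similar use of maximal intersections, credited there to Guirardel, appears in \cite[Lemma 4.2]{Re}. Our task is now to bound $|C_\cA|$. From here to the end of Section~\ref{ss:general}, we assume the following.

\vspace{1pc}
$(A)$: \textit{The action of $G$ on $T$ has trivial arc stabilizers.}
\vspace{1pc}

It has a well-known consequence for hyperbolic elements $g,h$.

\vspace{1pc}
$(*)$: \textit{If $|A(g)\cap A(h)|>\ell(g)+\ell(h)$, then $A(g)=A(h)$.}
\vspace{1pc}

Indeed, we may assume that $g$ and $h$ translate in the same direction. Then $gh$ and $hg$ agree on an arc, so $g$ and $h$ commute. In particular, toral lines which overlap are equal.

\begin{lemma}\label{l:aper}\leavevmode
\begin{enumerate}
\item If $K\le G$ acts indecomposably on a subtree $U$, then either $U$ is a toral line, or $U$ is not a line and all its arcs are aperiodic.
\item If $I$ is aperiodic and $\eta>0$, there is $\e>0$ such that $|A(g)\cap I|<\eta$ whenever $0<\ell(g)\le\e$.
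\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $U$ is a line, it is toral since orbits are dense. Suppose that $U$ shares an arc $J$ with a toral line. That line is preserved by $G[J]$, hence by $K$. By minimality it equals $U$.

(2) Otherwise there are hyperbolic elements $g_n$ with $\ell(g_n)\to0$ whose axes contain a fixed subarc of $I$. By $(*)$ these axes are eventually equal, and they form a toral line overlapping $I$.
\end{proof}

Identify an arc $I$ with an interval of $\R$. We say that $p>0$ is a \textbf{period at} $x\in I$ if $[x-2p,x+2p]\subset I\cap A(g)$ for some $g\in G$ with $\ell(g)=p$.

\begin{lemma}\label{l:critical}
Let $I=[-3\eta,3\eta]$ be aperiodic. There is $\e\in(0,\eta)$ such that, for every finite set $P\subset(0,\e]$, some point of $[-\eta,\eta]$ has no period in $P$.
\end{lemma}

\begin{proof}
Take $\e<\eta$ as in Lemma~\ref{l:aper}(2). Suppose that every $x\in[-\eta,\eta]$ has a period in $P$, and let $p(x)$ be the least one. Choose $x$ so that $p=p(x)$ is maximal, and let $g$ realize this period. By symmetry we may assume that $x\le0$.

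The right endpoint $b$ of $A(g)\cap I$ satisfies $x+2p\le b<\eta$. Let $y=x+np$, where $n\ge1$ is the integer such that
$$p\le b-y<2p.$$
Then $y\in[-\eta,\eta]$. Let $h$ realize the period $q=p(y)\le p$ at $y$.

Suppose that $2q\le p$. A power of $g$ carries $[y-p,y+p]$ to $[x-p,x+p]$. So a conjugate of $h$ shows that $q<p$ is a period at $x$, which is a contradiction.

Suppose that $2q>p$. Then $A(g)\cap A(h)$ contains $[y-2q,y+p]$, so $A(g)=A(h)$ by $(*)$. Hence $q$ is a period at $x$, and $q=p$. But then $y+2p\in A(g)\cap I$, which contradicts $b-y<2p$.
\end{proof}

\section{Counting cosets}\label{s:count}

Fix a subgroup $H\le G$, generated by $r$ elements, which fixes no point and such that $T_H$ is not a line. We use Notation~\ref{n:F}. We first treat the arcs of $T_H$ which come from a minimal piece of some $R_D$, and then the remaining ones.

\subsection{Minimal pieces}

For a minimal piece $Z$ of $R_D$, let $H_Z\le H$ be the image of $F_Z$. It acts indecomposably on $f(Z)$, because $f$ is piecewise isometric on arcs. Let $G_Z$ be the stabilizer of $f(Z)$ in $G$, and put $n_Z=[G_Z:H_Z]$.

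The next proposition is the analogue for trees of Wang's finite covers. Its first step, pushing an arc along leaves until it meets a singularity, is familiar from \cite{GLP,BF}.

\begin{prop}\label{p:min}
Suppose that $f(Z)$ is not a line. Then $n_Z$ is finite, and $G_Z$ contains every $g\in G$ such that $gf(Z)$ overlaps $f(Z)$.
\end{prop}

\begin{proof}
All arcs of $f(Z)$ are aperiodic by Lemma~\ref{l:aper}. Call a point of $D$ \textit{singular} if it is an endpoint or a branch point of $D$ or of one of the trees $D\cap s^{-1}D$, $s\in S^{\pm1}$. A tree reduced to a point counts as its own endpoint. Let $c$ be the number of ordered pairs of distinct directions of $D$ based at a common singular point.

\vspace{0.5pc}
\textbf{Claim.} \textit{Let $W\subset Z$ be an arc lying in a translate of $D$. Then there is $u\in F$ such that $uW$ lies in $D$ and has a singular point in its interior.}
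\vspace{0.5pc}

Suppose not. After translating $Z$, assume that $W\subset D$, and let $m$ be its midpoint. If an arc of $D$ has no singular point in its interior and has its midpoint in $D\cap s^{-1}D$, then it lies in $D\cap s^{-1}D$. By Proposition~\ref{p:res}(2) and induction on the length of $u$, it follows that $uW\subset D$ whenever $um\in D$.

The orbit of $m$ is dense in $W$, so there are distinct points $u_km\in W$ converging to $m$. The interiors of the arcs $u_kW$ lie in the same component of the complement of the singular set in $D$. After passing to a subsequence, these arcs are oriented alike. Then the elements $u_k^{-1}u_{k+1}$, or their inverses, shift $W$ by positive amounts tending to $0$. Their images in $H$ contradict Lemma~\ref{l:aper}(2) for the arc $f(W)$. This proves the claim.

\vspace{0.5pc}
Let $\cA$ be the $H_Z$-invariant family of all arcs of $f(Z)$, and let $I\in\cA$. We show that $C_\cA(I)\subset G/H_Z$ has at most $4c$ elements. Suppose that it contains distinct cosets $g_1H_Z,\dots,g_nH_Z$ with $n>4c$. After shrinking $I$, each $g_i^{-1}I$ is the isometric image under $f$ of an arc of $Z$ lying in a translate of $D$.

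Let $\lambda>0$ be smaller than $|I|$ and than the distance between any two singular points. Let $W\subset I$ be an oriented arc of length $\lambda$, and let $W_i\subset Z$ be the lift of $g_i^{-1}W$. The claim provides $u_i\in F$ for each $W_i$. The element $\gamma_i=\bar u_ig_i^{-1}$ maps $W$ into $D$, and maps an interior point $t_i$ of $W$ to a singular point. Five of the arcs $\gamma_iW$ pass through the same singular point along the same ordered pair of directions. Two of these, with indices $i\neq j$, satisfy $0\le t_j-t_i\le\lambda/4$.

The pieces $u_iZ$ and $u_jZ$ overlap, so $u_j^{-1}u_i\in F_Z$. Hence $\gamma_j^{-1}\gamma_i\in g_jH_Zg_i^{-1}$ is non-trivial. By the choice of $\lambda$, it sends $t$ to $t+t_j-t_i$ whenever both points are in $W$. So $t_i\ne t_j$ by $(A)$, and $W$ is shifted by at most $\lambda/4$.

This holds for every subarc $W\subset I$ of length $\lambda$. By $(*)$, two such subarcs whose intersection has length at least $3\lambda/4$ give the same axis. So $I$ lies in the axis of an element of translation length at most $\lambda/4$. Since $\lambda$ is arbitrarily small, this contradicts Lemma~\ref{l:aper}(2).

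By Lemma~\ref{l:max}, there is an arc $J\subset f(Z)$ such that $G[J]$ preserves a finite set of cosets which includes $H_Z$. By Lemma~\ref{l:gen}, $G[J]$ contains $G_Z$ and all the elements $g$ in the statement. Thus $H_Z$ has finite index in $G[J]$. The two groups then have the same minimal subtree $f(Z)$, and so $G[J]=G_Z$.
\end{proof}

In particular $G_Z$ is finitely generated. The next lemma will let us estimate $n_Z$. Let
$$\Delta=\langle x_1,x_2,x_3,y\mid x_1^2,\ x_2^2,\ x_3^2,\ y^3,\ yx_1x_2x_3\rangle$$
be the fundamental group of the sphere with cone points of orders $2,2,2,3$. Note that $\beta(\Delta)=1/6$.

\begin{lemma}\label{l:beta}
Let a finitely generated group $L$ act indecomposably and with trivial arc stabilizers on a tree $U$ which is not a line. Then either $L\cong\Delta$ or $\beta(L)\ge1/4$. Moreover $\beta(L)\ge1/2$ if $L$ is virtually free, and $\beta(L)\ge1$ if $L$ is torsion-free.
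\end{lemma}

\begin{proof}
Every non-trivial finite subgroup fixes exactly one point of $U$.

Suppose first that $L=L_1*L_2$ with non-trivial factors. If both are finite, they fix distinct points and act freely on the directions there. The Bass--Serre tree then embeds equivariantly in $U$, which is impossible. So one factor is infinite, and $\beta(L)=\beta(L_1)+\beta(L_2)+1\ge1/2$. If $L$ is torsion-free, the same formula gives $\beta(L)\ge1$.

This covers the case where $L$ is virtually free. Indeed, $L$ then acts minimally on a simplicial tree with finite vertex stabilizers. If no edge stabilizer were trivial, all vertex stabilizers would have the same fixed point in $U$, and $L$ would fix it.

By Theorem~\ref{t:structure}, it remains to treat $L=\pi_1(O)$, where $O$ is closed and point stabilizers are finite. We exclude three kinds of orbifolds.
\begin{itemize}
\item $O$ has no mirror. A reflection has infinite centralizer, and this centralizer would fix a point of $U$.
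\item $O$ is not a sphere with three cone points. Two elliptic elements with elliptic product have a common fixed point.
\item $O$ is not a projective plane with two cone points. Otherwise $L=\langle a,x,y\mid x^m,y^n,a^2xy\rangle$, and the fixed points $p,q$ of $x,y$ are distinct. The axis of $xy$ contains $[p,q]$, and $\ell(xy)=2d(p,q)$. So $a^{\pm1}p=q$, and the finite stabilizer of $q$ contains $y$ and a conjugate of $x$. This is impossible, as $x$ and $y$ belong to different cone points.
\end{itemize}
Among the other closed hyperbolic orbifolds, the sphere with cone points of orders $2,2,2,m$ has $-\chi=1/2-1/m$, and all the rest have $-\chi\ge1/3$. Closed surfaces have $-\chi\ge1$.
\end{proof}

\subsection{Tiles}

An arc of $T_H$ is \textbf{unresolved} if it does not overlap $f(Z)$ for any $D$ and any minimal piece $Z$ of $R_D$. An unresolved arc contained in $D$ is covered by finitely many edges of $R_D$. Let $\cZ_D$ be a set of representatives for the $F$-orbits of minimal pieces $Z\subset R_D$ such that $f(Z)$ is not a line.

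\begin{prop}\label{p:tiles}
Let $J_1,\dots,J_n$ be unresolved arcs, and let $B_i$ be a finite set of branch points of $T_H$ in the interior of $J_i$. For every sufficiently large $D$, there is an $F$-invariant set $\cE$ of oriented edges of $R_D$ such that the following hold.
\begin{enumerate}
\item $|\cE/F|+\sum_{Z\in\cZ_D}n_Z\le6r-6$.
\item Each $b\in B_i$ is a vertex, and the two edges leaving $b$ along $J_i$ are in $\cE$.
\item Each $B_i$ is contained in a finite subset $B_i'$ of $J_i$ with the following property. Call an arc between consecutive points of some $B'_i$ a \textbf{tile}. Then the oriented tiles lie in at most $6r-6$ orbits of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $b\in B_i$, choose an arc of $T_H$ which starts at $b$ and meets $J_i$ only there. Call these arcs and the $J_i$ the \textit{given arcs}.

Each given arc lies in a segment $[x,hx]$ of the axis of some $h=\bar w\in H$. We take $D$ so large that it contains $\bar v[x,h^2x]$ for all terminal subwords $v$ of $w$. By Proposition~\ref{p:res}(2), $w$ then shifts $[x,h^2x]\subset R_D$ by $\ell(h)$. Thus each given arc lies in the axis of some $w\in F$, and $f$ is injective on that axis.

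\vspace{0.5pc}
\textit{Step 1: a simplicial tree.} Let $Z$ be a minimal piece and $V_Z$ its set of vertices. Choose representatives $v_1,\dots,v_k$ for $V_Z/F_Z$, and let $P_j$ be the stabilizer of $f(v_j)$ in $G_Z$. Call $Z$ \textit{split} if $f(Z)$ is not a line and Theorem~\ref{t:structure}(a) holds for $G_Z$ and the $P_j$. In this case let $S_Z$ be the resulting simplicial tree, on which $F_Z$ acts through $H_Z$, and choose an equivariant map from $V_Z$ to the vertices of $S_Z$. If $Z$ is not split, let $S_Z$ be the cone on $V_Z$. We make these choices for one piece in each orbit and extend them equivariantly.

Replace each $Z$ by $S_Z$, attached by means of $V_Z$. By Proposition~\ref{p:res}(4), the result is a simplicial $F$-tree $\Sigma$ with finite quotient and no inversion. The edges of $R_D$ are among its edges.

Let $M$ be the normal subgroup of $F$ generated by the elements of $\ker(F\to H)$ which fix a vertex of $\Sigma$. Since $M$ is generated by elliptic elements, $\Sigma/M$ is a tree. The $r$-generated group $\Gamma=F/M$ acts on it. Let $\pi:\Sigma\to\Sigma/M$ be the projection.

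The stabilizer in $\Gamma$ of a vertex or edge is isomorphic to the image in $H$ of the stabilizer of a lift. So edges coming from $R_D$ or from a split piece have trivial stabilizer. The stabilizer of a cone edge embeds in a point stabilizer of $G_Z$ on $f(Z)$. It has order at most $2$ if $f(Z)$ is a line, and is virtually cyclic by Theorem~\ref{t:structure}(b) otherwise.

Because $M$ maps trivially to $H$, the map $\pi$ is injective on $S_Z$ for each split $Z$. For the same reason:

\vspace{0.5pc}
$(**)$: \textit{Oriented edges of $R_D$ with the same image under $\pi$ have the same image under $f$.}
\vspace{0.5pc}

\textit{Step 2: its minimal subtree.} Let $\Omega$ be a minimal $\Gamma$-invariant subtree of $\Sigma/M$. Degrees of vertices will be taken in $\Omega$. The tree $\Omega$ contains the following.
\begin{itemize}
\item The tree $\pi(S_Z)$, for each split $Z$. Indeed $H_Z$ has finite index in $G_Z$, so $S_Z$ is the union of the axes of its elements.
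\item The image of each cone point. It is the only fixed point of its stabilizer $H_Z$, because $H_Z$ fixes no point of $f(Z)$.
\item The edge $\pi(e)$, for each edge $e$ of $R_D$ overlapping a given arc. Indeed $e$ lies on the axis of some $w\in F$ on which $f$ is injective. This axis determines a $w$-invariant path in $\Sigma$. By $(**)$, the image of the path crosses each of the distinct edges $\pi(w^ke)$, $k\in\Z$, exactly once. So $w$ is hyperbolic on $\Sigma/M$ and its axis contains $\pi(e)$.
\end{itemize}
Let $\cE$ be the set of oriented edges $e$ of $R_D$ such that $\pi(e)$ lies in $\Omega$ and starts at a vertex of degree at least $3$.

\vspace{0.5pc}
\textit{Step 3: proof of (1).} For a vertex $v$ of $\Omega$, let $\sigma(v)=\sum_e1/|\Gamma_e|$, the sum being over the $\Gamma_v$-orbits of edges of $\Omega$ at $v$. Put $\kappa(v)=\beta(\Gamma_v)+\sigma(v)/2$. By Proposition~\ref{p:l2},
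$$\sum_{v\in\Omega/\Gamma}\kappa(v)=\beta(\Gamma)\le r-1.$$
If $\Gamma_v$ is infinite, then $\kappa(v)\ge\sigma(v)/2$. If $\Gamma_v$ is finite, then $v$ has degree $d\ge2$ by minimality, and $\sigma(v)=d/|\Gamma_v|$. In that case $\kappa(v)=(1/2-1/d)\sigma(v)$. So $\kappa(v)\ge0$ always, and $6\kappa(v)\ge\sigma(v)$ if $v$ has degree at least $3$.

Consequently, each $\Gamma$-orbit of oriented edges with trivial stabilizer, starting at a vertex of degree at least $3$, contributes at least $1$ to $6\sum\kappa(v)$. The set $\cE$ provides $|\cE/F|$ such orbits. A split piece $Z\in\cZ_D$ provides at least $n_Z$ more. To see this, note that $S_Z$ has a vertex of degree at least $3$, as $G_Z$ is not virtually cyclic, and that the $G_Z$-orbit of an edge leaving this vertex consists of $n_Z$ orbits of $H_Z$.

None of these edges starts at a cone point. If $Z\in\cZ_D$ is not split, its cone point $v$ satisfies $6\kappa(v)\ge6\beta(H_Z)=6n_Z\beta(G_Z)\ge n_Z$, by Lemma~\ref{l:beta}. Adding up the contributions gives (1).

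\vspace{0.5pc}
\textit{Step 4: proof of (2) and (3).} A point $b\in B_i$ is a branch point of $R_D$ on an edge, so it is a vertex. By $(**)$, the two edges leaving $b$ along $J_i$ give distinct edges of $\Omega$ at $\pi(b)$. The third given arc at $b$ starts either along an edge or in a minimal piece $Z$. In the first case that edge gives a third edge of $\Omega$ at $\pi(b)$. In the second case Step 2 shows that $\pi(S_Z)$ contains one. This proves (2).

Let $B_i'$ be the set of vertices in the interior of $J_i$ whose image has degree at least $3$. By $(**)$, an oriented tile $\alpha$ maps to a reduced path in $\Omega$. The endpoints of this path have degree at least $3$ and its other vertices have degree $2$, so it is determined by its first edge. The first edge of $\alpha$ lies in $\cE$. If $w\in F$ carries it to the first edge of another oriented tile $\alpha'$, then $\pi(w\alpha)=\pi(\alpha')$. By $(**)$ we get $\bar w\alpha=\alpha'$ in $T_H$. So (3) follows from (1).
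\end{proof}

\subsection{Unresolved arcs}

Let $\cU$ be the family of arcs of $T_H$ which are both unresolved and diffuse. It is $H$-invariant and closed under taking subarcs.

\begin{prop}\label{p:unres}
Let $I\subset T$ be an aperiodic arc.
\begin{enumerate}
\item $|C_\cU(I)|\le 12r-12$.
\item If $C_\cU(I)\neq\emptyset$, there is a tripod $\tau\subset T$ such that the three legs of $g^{-1}\tau$ belong to $\cU$ for every $gH\in C_\cU(I)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $I=[-3\eta,3\eta]$ and take $\e$ from Lemma~\ref{l:critical}. Suppose that $g_1H,\dots,g_nH\in C_\cU(I)$ are distinct, with $n>2(6r-6)$. Apply Proposition~\ref{p:tiles} to $J_i=g_i^{-1}I$, choosing $B_i$ so that it cuts $J_i$ into arcs shorter than $\e$. Let $P$ be the finite set of distances in $(0,\e]$ between points of $\bigcup_ig_iB_i'$. Let $x\in[-\eta,\eta]$ have no period in $P$.

For each $i$ there are consecutive points $t_i$ and $t_i+\lambda_i$ of $g_iB_i'$ with $t_i\le x<t_i+\lambda_i$, and $\lambda_i<\e$. Three of the oriented tiles $g_i^{-1}[t_i,t_i+\lambda_i]$ lie in one $H$-orbit. Say these are $i=1,2,3$, and let $\lambda$ be their length. For distinct $i,j\le3$, an element of $g_jHg_i^{-1}$ carries $[t_i,t_i+\lambda]$ to $[t_j,t_j+\lambda]$, preserving orientation. This element is non-trivial, so by $(A)$ we may assume that $t_1<t_2<t_3$.

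Put $p=t_2-t_1$ and $q=t_3-t_2$. Since $t_3\le x<t_1+\lambda$, we have $p+q<\lambda$, and so $p,q\in P$. One element of $G$ shifts $[t_1,t_2+\lambda]$ by $p$, and another shifts $[t_2,t_3+\lambda]$ by $q$. By $(*)$ they have the same axis, which contains
$$[t_1,t_3+\lambda]\supset[x-p-q,\,x+p+q].$$
So $\min(p,q)$ is a period at $x$, a contradiction.

\vspace{0.5pc}
(2) By (1) and Lemma~\ref{l:max}, there is an arc $J\subset I$ such that $L=G[J]$ preserves $C_\cU(J)\supset C_\cU(I)$. The union $LJ$ is a subtree, and each of its arcs is covered by finitely many translates $lJ$ with $l\in L$.

Some translate of $J$ belongs to $\cU$. By Proposition~\ref{p:tiles}(3), it contains arbitrarily many tiles in a single $H$-orbit. So $lJ$ overlaps $J$ for infinitely many $l\in L$. If $LJ$ contained no tripod, it would be an interval of $\R$ on which $L$ acts faithfully and non-discretely. It would then be a toral line, which is excluded.

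So $LJ$ contains a tripod $\tau$. After shortening its legs, each leg $J'$ lies in some $lJ$. Then $C_\cU(J')\supset lC_\cU(J)=C_\cU(J)\supset C_\cU(I)$.
\end{proof}

\section{Output of the count}\label{s:out}

\subsection{General case}\label{ss:general}

Putting together Propositions~\ref{p:min}, \ref{p:tiles} and~\ref{p:unres}, we obtain:

\begin{thm}\label{t:width}
Let a group $G$ act on an $\R$-tree $T$ with trivial arc stabilizers. Let $H\le G$ be generated by $r$ elements and have no fixed point, and let $I\subset T$ be an aperiodic arc. Then $g^{-1}I$ is a diffuse arc of $T_H$ for at most $6r-6$ cosets $gH$. In particular, if $H$ has dense orbits on $T_H$, then $I\subset gT_H$ for at most $6r-6$ cosets.
\end{thm}

\begin{proof}
If $T_H$ is a line, it has no diffuse arc, and it is toral when orbits are dense. So assume that $T_H$ is not a line. An open arc without branch points is open in $T_H$. Hence every arc of $T_H$ is diffuse when orbits are dense, and it is enough to prove the first statement.

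Let $g_1H,\dots,g_nH$ be distinct cosets with $g_i^{-1}I$ diffuse. After shrinking $I$ and reordering, there is $m$ such that $g_i^{-1}I\in\cU$ for $i\le m$, while $g_i^{-1}I$ lies in the image of a minimal piece for $i>m$. By Proposition~\ref{p:res}(5), these pieces can be taken in any sufficiently large $R_D$.

If $m>0$, take $\tau$ from Proposition~\ref{p:unres}. Let $b$ be its center, and let $J$ be the union of its first two legs. Apply Proposition~\ref{p:tiles} to the arcs $g_i^{-1}J$ and the points $g_i^{-1}b$, for $i\le m$. (If $m=0$, apply it to the empty collection.) The first leg of $g_i^{-1}\tau$ starts along an edge $e_i\in\cE$. If $we_i=e_j$ with $w\in F$, then $g_j\bar wg_i^{-1}$ fixes an arc at $b$, so $g_iH=g_jH$. Hence $m\le|\cE/F|$.

For $i>m$, change $g_i$ within its coset so that $g_i^{-1}I\subset f(Z_i)$ with $Z_i\in\cZ_D$. This is possible because an aperiodic arc lies in no toral line. If $Z_i=Z_j=Z$ with $i\ne j$, then $g_j^{-1}g_i\in G_Z$ by Proposition~\ref{p:min}, and $g_j^{-1}g_i\notin H_Z$. So each $Z$ occurs at most $n_Z$ times. Therefore
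$$n\le|\cE/F|+\sum_{Z\in\cZ_D}n_Z\le6r-6.\qedhere$$
\end{proof}

\begin{cor}\label{c:comp}
Let $G$, $T$ and $H$ be as in Theorem~\ref{t:width}. Let $K\le G$ act indecomposably on a subtree $U$ which is not a line. If $U$ contains a diffuse arc of $T_H$, then $[K:K\cap H]\le6r-6$.
\end{cor}

\begin{proof}
Let $\cA$ be the family of diffuse arcs of $T_H$, and let $I\subset U$ belong to $\cA$. It is aperiodic by Lemma~\ref{l:aper}. By Theorem~\ref{t:width} and Lemma~\ref{l:max}, there is $J\subset I$ such that $G[J]$ preserves $C_\cA(J)$. This set contains the coset $H$ and has at most $6r-6$ elements. Finally $K\le G[J]$ by Lemma~\ref{l:gen}.
\end{proof}

To apply this corollary we need a diffuse arc.

\begin{lemma}\label{l:diffuse}
Assume $(A)$, and suppose that $T$ has no toral line. If a finitely generated subgroup $H$ does not act simplicially, then $T_H$ contains a diffuse arc.
\end{lemma}

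\begin{proof}
The tree $T_H$ is not a line, since it would be toral. So some arc $J\subset T_H$ contains infinitely many branch points. If some $R_D$ has a minimal piece $Z$, then $f(Z)$ is not a line, and all its arcs are diffuse. We may therefore assume that $J$ is unresolved.

Suppose that no subarc of $J$ is diffuse. The closure of the set of branch points in $J$ is then infinite and nowhere dense, so its complement has infinitely many components. Choose $6r-5$ components $U_1,U_2,\dots$, with closures in the interior of $J$, such that $|U_{i+1}|<|U_i|/4$. Each $U_i$ lies in an arc $U_i'$ of length at most $2|U_i|$ whose endpoints are branch points in the interior of $J$.

Apply Proposition~\ref{p:tiles} to $J$ and these endpoints. The midpoint of $U_i$ lies in a tile $\alpha_i\subset U_i'$, and $\alpha_i=h\alpha_j$ for some $i<j$ and $h\in H$. The midpoint of $U_i$ is then within $2|U_j|<|U_i|/2$ of a branch point of $T_H$. This is impossible, because the open ball of radius $|U_i|/2$ about it in $T_H$ is $U_i$.
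\end{proof}

\subsection{Indecomposable case}

We no longer assume $(A)$.

\begin{thm}\label{t:main}
Let a group $G$ act indecomposably, with kernel $N$, on an $\R$-tree $T$ which is not a line and which contains a stable arc. Let $H\le G$ be generated by $r$ elements. If $H$ does not act simplicially, then
$$[G:HN]\le\begin{cases}6r-8&\text{if $r$ is even,}\\ 6r-10&\text{if $r$ is odd,}\\ r-1&\text{if $G/N$ is torsion-free.}\end{cases}$$
\end{thm}

\begin{proof}
We first reduce to $(A)$, as in \cite[Section 1.6]{Gu}. Let $J$ be a stable arc. Overlapping translates of $J$ have the same pointwise stabilizer, so this stabilizer is normalized by $G[J]=G$. It therefore fixes every translate of $J$, and equals $N$. Every arc overlaps a translate of $J$, so $G/N$ acts with trivial arc stabilizers. We may thus assume that $N=1$ and that $(A)$ holds.

Cyclic groups act simplicially, so $r\ge2$. By Lemmas~\ref{l:aper} and~\ref{l:diffuse} and Corollary~\ref{c:comp}, the index $n=[G:H]$ is finite. Hence $G$ is finitely generated, and
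$$n\,\beta(G)=\beta(H)\le r-1.$$
By Lemma~\ref{l:beta}, $n\le r-1$ if $G$ is torsion-free. If $G\not\cong\Delta$, the same lemma gives $n\le4r-4$. This is at most $6r-8$ for $r\ge2$, and at most $6r-10$ for $r\ge3$.

Now let $G\cong\Delta$. Then $H$ is the group of a closed orientable orbifold of genus $g$, with $a$ cone points of order $2$ and $b$ of order $3$. Comparing Euler characteristics gives
\begin{equation}\label{eq:RH}
n=12g-12+3a+4b.
\end{equation}
Put $m=a+b$. Passing to the abelianization shows that $2g\le r$. If $m\le1$, then $n\le12g-8$. This is at most $6r-8$, and at most $6r-14$ when $r$ is odd.

Let $m\ge2$. By the theorem of Peczynski, Rosenberger and Zieschang \cite{PRZ}, the rank of $H$ is $2g+m-1$, with one exception: the rank is $m-2$ if $g=0$, $m$ is even, one cone point has odd order, and all the others have order $2$. In the general case \eqref{eq:RH} gives $n\le6r-6-3a-2b\le6r-10$. In the exceptional case it gives $n=3m-11\le3r-5\le6r-10$.
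\end{proof}

\begin{remark}
In the setting of \cite{Wa}, let $(Y_0\to Y_0')$ be a pair of minimal components in a pair of resolving band complexes. Let $H_0\le G_0$ be the images of their fundamental groups. Each of these acts indecomposably on the image of a lift of the corresponding component \cite[Proposition 1.25 and Lemma 1.19]{Gu}. If the subtree for $G_0$ is not a line and contains a stable arc, then Theorem~\ref{t:main} bounds the index of $H_0$ in $G_0$, modulo the kernel, in terms of the rank of $H_0$ alone. Our argument does not produce the moves on band complexes which \cite{Wa} provides.
\end{remark}

\section{Chains and commensurators}\label{s:app}

Wang uses finite covers to show that ascending sequences of band complexes stabilize \cite[Proposition 6.3]{Wa}. Theorem~\ref{t:main} gives an explicit version for trees.

\begin{cor}
Let $G$ act faithfully on $T$ as in Theorem~\ref{t:main}, and let $H_0<H_1<\dots<H_k$ be a strictly increasing chain of subgroups. If $H_0$ is $r$-generated and does not act simplicially, then $k\le\log_2(6r-8)$.
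\end{cor}

\begin{proof}
We have $2^k\le[G:H_0]\le6r-8$.
\end{proof}

\begin{cor}\label{c:comm}
Let an $r$-generated group $H$ act indecomposably and with trivial arc stabilizers on an $\R$-tree $T$ which is not a line. Then $H$ has index at most $6r-8$ in its commensurator in $\mathrm{Isom}(T)$. If $H$ is free, the index is at most $2r-2$.
\end{cor}

\begin{proof}
The commensurator $G$ acts indecomposably, since it contains $H$. We check that it satisfies $(A)$. Let $g\in G$ fix an arc $J$ pointwise. The subgroup $K=H\cap g^{-1}Hg$ has finite index in $H$, so it acts indecomposably by a lemma of Guirardel \cite[Lemma 4.2]{Re}. By Lemma~\ref{l:gen}, $K$ is generated by its elements $k$ such that $kJ$ overlaps $J$. For such $k$, the elements $k$ and $gkg^{-1}$ of $H$ agree on the arc $J\cap k^{-1}J$, so they are equal. Hence $g$ centralizes $K$. Its fixed set is then a $K$-invariant subtree, and so $g=1$.

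Theorem~\ref{t:main} now gives the first bound. If $H$ is free, then $G$ is virtually free, and Lemma~\ref{l:beta} gives $[G:H]=\beta(H)/\beta(G)\le2r-2$.
\end{proof}

The group of outer automorphisms of $H$ which preserve $T$ up to equivariant isometry is a quotient of $N_{\mathrm{Isom}(T)}(H)/H$. So its order satisfies the same bounds.

\appendix
\section{Extremal examples}\label{s:ex}

\begin{prop}\label{p:sharp}
In Theorem~\ref{t:main}, the bound $6r-8$ is attained for every even $r\ge6$, the bound $6r-10$ for every odd $r\ge3$, and the bound $r-1$ for every $r\ge2$.
\end{prop}

\begin{proof}
A subgroup of finite index has minimal subtree $T$, so it does not act simplicially. For the last bound, let $F_2$ act on the tree dual to a minimal filling lamination on the punctured torus, and take a subgroup of index $r-1$.

For the other two we use $\Delta$. View its orbifold as a flat pillowcase with one corner of order $3$ and three of order $2$, and foliate it by lines of irrational slope. On a finite surface cover this gives a measured foliation with three-pronged singularities and no saddle connection. The surface group acts freely and indecomposably on the dual tree, which is not a line. An elliptic element of $\Delta$ therefore has finite order. If it is non-trivial, it is a rotation and freely permutes the directions at its fixed point. So $\Delta$ acts with trivial arc stabilizers, and it remains to find subgroups of the right rank and index.

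Consider connected ribbon graphs with exactly two faces, all of whose vertices have degree $3$ or $1$. Such a graph is given by two permutations of its set of half-edges: the rotation $\rho$ about the vertices, with $\rho^3=1$, and the fixed-point-free involution $\alpha$ exchanging the halves of each edge. The faces are the cycles of $\rho\alpha$. The \textit{type} of the graph is the ordered pair of their lengths.

A loop with one pendant edge has type $(3,1)$ or $(1,3)$. The torus has two-vertex triangulations with degrees $(6,6)$, $(3,9)$ and $(8,4)$. The first is a double cover of the one-vertex triangulation, the second comes from coning a triangle of the one-vertex triangulation, and the third is a square with both diagonals. Their duals are trivalent graphs of these three types.

Types can be added. Given two graphs, choose half-edges $c$ and $c'$ in their first faces such that $\alpha c$ and $\alpha c'$ lie in their second faces. Redefine $\alpha$ on the disjoint union by pairing $c$ with $\alpha c'$ and $c'$ with $\alpha c$. This merges the first faces and merges the second faces, and the new graph is connected. For each $j\ge0$ we obtain graphs of types
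\begin{align*}
(3,1)+(1,3)+j(6,6)&=(4+6j,\,4+6j),\\
(3,1)+(3,9)+(8,4)+j(6,6)&=(14+6j,\,14+6j).
\end{align*}
The first has $n=8+12j$ half-edges and $b=2$ vertices of degree $1$. The second has $n=28+12j$ and $b=1$.

A permutation consisting of two cycles of the same length $k$ is a product of two fixed-point-free involutions: on $\Z/k\times\Z/2$, take $(i,t)\mapsto(-i,t+1)$ and $(i,t)\mapsto(1-i,t+1)$. So $y\mapsto\rho$, $x_1\mapsto\alpha$ extends to a transitive action of $\Delta$ on $n$ points in which no $x_i$ has a fixed point and $y$ has $b$ fixed points.

A point stabilizer has index $n$. Its orbifold has exactly $b$ cone points, all of order $3$, so it is generated by $r=2g+b-1$ elements, where $n=12g-12+4b$ by \eqref{eq:RH}. The first family has $r=2j+3$ and $n=6r-10$. The second has $r=2j+6$ and $n=6r-8$.
\end{proof}

\begin{example}\label{e:hyp}
The index in Theorem~\ref{t:main} can be infinite if one of the following hypotheses is dropped.
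\begin{enumerate}
\item \textit{$T$ is not a line.} Take $\Z^2<\Z^3<\R$, as in \cite[Remark 5.11]{Wa}.
\item \textit{$H$ is finitely generated.} In the punctured torus example above, the commutator subgroup of $F_2$ has the same minimal subtree as $F_2$.
\item \textit{There is a stable arc.} Let $\Lambda=\Z+\sqrt2\,\Z$, and let $B$ be the group of finitely supported functions $\Lambda\to\Z/2$. Form an $\R$-tree from $B\times\R$ by identifying $(\phi,t)$ with $(\psi,t)$ whenever $\phi$ and $\psi$ agree on $\Lambda\cap(-\infty,t)$. The finitely generated group $B\rtimes\Lambda$ acts faithfully on it and permutes the lines $\{\phi\}\times\R$ transitively. Any two of these lines overlap, each has a stabilizer with dense orbits, and every arc lies in the union of two of them. So the action is indecomposable. The subgroup $\Lambda$ has infinite index and does not act simplicially.
\end{enumerate}
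\end{example}

\end{document}
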